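\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\DI}{\operatorname{DI}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\ZZ}{\mathbb{Z}}
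\newcommand{\tL}{\widetilde{L}}
\newcommand{\tR}{\widetilde{R}}

\begin{document}

\title{The ordinary weights of a Benson--Solomon system, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd prime power $q$, Semeraro determined the number of ordinary weights of each defect in the $2$-fusion system of $\Spin_7(q)$ and in the Benson--Solomon system $\Sol(q)$. He deduced an analogue of Robinson's ordinary weight conjecture for the $2$-compact group $\DI(4)$, regarded as a spets. His proof interpolates between machine computations. We prove both results by hand. The method of little groups applies to the weight count itself, and reduces almost all of it to counting the orbits of a Weyl group on the characters of a torus and of a group of order at most $12$ on triples.
\end{abstract}

\maketitle

\section{Introduction}

Robinson's ordinary weight conjecture \cite{Ro96,Ro04} expresses the number of irreducible characters of defect $d$ in a block as an alternating sum of local terms. Kessar, Linckelmann, Lynd and Semeraro \cite{KLLS} study this sum $\bfm(\cD,\alpha,d)$ for an arbitrary saturated fusion system $\cD$ with a compatible family $\alpha$ of cohomology classes. Semeraro \cite{Se} evaluated it, with $\alpha=0$, for $\Sol(q)$ and for the $2$-fusion system of $\Spin_7(q)$. He found that for $\Sol(q)$ it counts a set of `characters' built from the spets of the reflection group $G_{24}$. Kessar, Malle and Semeraro \cite{KMS} went on to formulate a general conjecture of this kind for very good odd primes.

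The proof in \cite{Se} takes the centric radical subgroups, classified by Lynd and Semeraro \cite{LS}, one at a time. For $q\equiv\pm1\pmod 8$ the contribution of each of twenty-one subgroups is shown to be polynomial in the $2$-part of $q^2-1$. The polynomials are interpolated from MAGMA computations in groups of order up to $2^{22}$, and a further computation deals with $q\equiv\pm3\pmod 8$. We know of no other proof.

Here we start from the same classification, but we sum over two large families of subgroups at once. Each sum turns out to count characters, and is evaluated by Clifford theory. Four types of subgroup are left over, and these are treated directly. We use no machine computation and no result proved in \cite{Se}.

Our tools have well-known sources. Cancellation in sums over chains goes back to Kn\"orr and Robinson \cite{KnR,Ro96}, and its expression through Euler characteristics of fixed points to work on the Burnside ring such as \cite{Th}. Lemma~\ref{l:little} is an elementary case of the Clifford-theoretic reductions developed by Robinson and Eaton \cite{Ro00,Ro04,Ea}; we prove the version we need. The evaluation at $-1$ in Proposition~\ref{p:cube} is Dress's way of extending multiplicative induction to virtual $G$-sets \cite{Dr}. Little groups are used in \cite{Se} to describe the characters of individual subgroups, and the reduction of stabilizers in $G_{24}$ to type $B_3$ appears in \cite[proof of Proposition~2.3]{KMS}.

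\section{Main results}\label{s:main}

The prime is $2$ throughout. Subscripts on groups denote stabilizers, and a sum over $Y/G$ runs over orbit representatives. The defect of $\chi\in\Irr(G)$ is $d(\chi)=v_2(|G|/\chi(1))$. We write $z(G)$ for the number of irreducible characters of defect zero, so that $z(G)=0$ if $O_2(G)\ne1$. We record all defects at once with an indeterminate $t$:
\[
\bfk(G):=\sum_{\chi\in\Irr(G)}t^{d(\chi)}.
\]
Let $\cD$ be a saturated fusion system, $P$ a $\cD$-centric subgroup and $O=\Out_\cD(P)$. Put
\[
\bfw_P(\cD):=\sum_{\sigma}(-1)^{|\sigma|}\sum_{\mu\in\Irr(P)/O_\sigma}z(O_{\sigma,\mu})\,t^{d(\mu)}.
\]
Here $\sigma$ runs over the $O$-orbits of chains $1=X_0<\dots<X_r$ of $2$-subgroups of $O$ with each $X_i$ normal in $X_r$, and $|\sigma|=r$. Let $\bfm(\cD)$ be the sum of the $\bfw_P(\cD)$ over the $\cD$-classes of centric subgroups. Only centric radical subgroups contribute. The number $\bfm(\cD,0,d)$ of \cite{KLLS} is the coefficient of $t^d$ in $\bfm(\cD)$.

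Fix an odd prime power $q$, and set
\[
l:=v_2(q^2-1)-3,\qquad x:=2^l,\qquad n:=4x.
\]
Let $S$ be a Sylow $2$-subgroup of $H=\Spin_7(q)$, let $Z=Z(H)$ and $\cH=\cF_S(H)$, and let $\cF=\Sol(q)\supseteq\cH$. The first result is \cite[Theorem~2.2]{Se}.

\begin{Thm}\label{t:main}
For $\cD\in\{\cH,\cF\}$ and $d\ge0$, the number $\bfm(\cD,0,d)$ is the rational polynomial in $x$ given by Table~\ref{tab:main}. It is zero if $d$ is not listed, and rows which have the same $d$ for small $l$ are to be added.
\end{Thm}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\centering
\caption{The numbers $\bfm(\cD,0,d)$}\label{tab:main}
$\begin{array}{|c|c|c|}\hline
d&\cD=\cH&\cD=\cF\\ \hline
4&2&2\\
l+5&2(x-1)&0\\
l+6&2x+7&2x-1\\
l+7&4&4\\
2l+5&3x(x-1)&x(x-1)\\
2l+6&12x&4x\\ \hline
3l+6&\frac43x^3-3x^2+\frac{11}3x-1&\frac4{21}x^3-x^2+\frac{11}3x-\frac{20}7\\
3l+7&12x^2-8x+2&4x^2-6x+4\\
3l+8&14x-4&6x-4\\
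3l+9&8x+4&8x+4\\
3l+10&16&16\\ \hline
\text{total}&\frac43x^3+12x^2+\frac{92}3x+28&\frac4{21}x^3+4x^2+\frac{50}3x+\frac{155}7\\ \hline
\end{array}$
\end{table}

Let $\bX=\DI(4)$. The set $\Irr(\bX(q))$ proposed in \cite{Se} has two parts. The first consists of the twenty-two unipotent characters of the spets $G_{24}$ \cite[A.9]{BMM}. For the second, take a fully centralized representative $s$ of each non-trivial $\cF$-class of elements of $S$. We choose it with $Z\le\langle s\rangle$, which gives $C_\cF(s)=C_\cH(s)$ as the construction requires. Each unipotent character $\lambda$ of $C_H(s)$ then provides a character whose degree has the same $2$-part as $|H:C_H(s)|\lambda(1)$. Let $\bfk_d(\bX(q))$ be the number of $\chi\in\Irr(\bX(q))$ with $v_2(|S|/\chi(1))=d$. The second result is \cite[Theorem~2.4]{Se}.

\begin{Thm}\label{t:spets}
We have $\bfm(\cF,0,d)=\bfk_d(\bX(q))$ whenever $d>0$.
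\end{Thm}

\subsection*{Structure of the paper}
Section~\ref{s:cr} states the facts about $\cH$ and $\cF$ that we quote. Section~\ref{s:little} proves the method of little groups for weights. Theorem~\ref{t:main} is proved in Section~\ref{s:count} and Theorem~\ref{t:spets} in Section~\ref{s:spets}.

\section{Centric radical subgroups}\label{s:cr}

All involutions of $S$ are $\cF$-conjugate, and $\cH=C_\cF(Z)$ \cite{LO}. Up to isomorphism $\cF$, and hence $\cH$, depends only on $l$ \cite[Theorem~3.4]{COS}. So until Section~\ref{s:spets} we take $q=5^{2^l}$, as in \cite{LS}.

Let $L=\SL_2(q)$, let $c\in\SL_2(q^2)$ be diagonal of order $2n$, and let $b=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Then $L$ has index $2$ in $\tL=L\langle c\rangle$. The generalized quaternion groups $R=\langle c^2,b\rangle$ and $\tR=\langle c,b\rangle$ are Sylow $2$-subgroups of $L$ and $\tL$, and $\tR$ is self-normalizing in $\tL$. Put $\Gamma=S_3$ if $\cD=\cF$, and $\Gamma=S_2=\langle(1\,2)\rangle$ if $\cD=\cH$. Define
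\[
K:=\frac{L^3\langle(c,c,c)\rangle\rtimes\Gamma}{\langle(-1,-1,-1)\rangle}\ \ge\
M:=\frac{R^3\langle(c,c,c)\rangle\rtimes\Gamma}{\langle(-1,-1,-1)\rangle}.
\]
Let $L_1,L_2,L_3\le K$ be the images of the three factors $L$, and let $U=Z(L_1L_2L_3)$, a four-group. Let $T\cong C_n^3$ be the image of $\{(c^i,c^j,c^k):i\equiv j\equiv k \bmod 2\}$. Finally, let $\cC$ be the set of $2$-subgroups of $K$ which meet each $L_i$ in a non-abelian group.

Write $E_j$ for the group of order $2^j$ formed by the signed even products of $j$ orthonormal vectors in a Clifford algebra. Thus $E_j/\{\pm1\}$ is the even-weight submodule of the permutation module $\mathbb{F}_2^j$ for $S_j$. The following facts are in \cite[Sections~2 and~3]{LS}, which builds on \cite{AC}.

\begin{Prop}\label{p:input}
One can identify $S$ with the Sylow $2$-subgroup of $M$ containing $(1\,2)$ so that the following hold for $\cD\in\{\cH,\cF\}$.
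\begin{enumerate}
\item $N_\cD(U)=\cF_S(K)$.
\item $T$ is $\cD$-centric and weakly $\cD$-closed, and is the Sylow $2$-subgroup of a split maximal torus of $H$. The group $W:=\Aut_\cD(T)$ is the Weyl group of $H$ if $\cD=\cH$. If $\cD=\cF$, then $W\cong C_2\times\GL_3(2)$ and $W$ induces $\GL_3(2)$ on $\Omega_1(T)$.
\item A $\cD$-centric radical subgroup contains $T$, or is $\cD$-conjugate to a member of $\cC$, or is of one of the following \emph{exceptional} types.
\[
\begin{array}{l|l|l}
P&\Out_\cD(P)&\text{occurs}\\ \hline
A\cong C_2^4&\GL_4(2)&\text{if }\cD=\cF\\
R_{1^7}\cong E_7&A_7\text{ if }l=0,\quad S_7\text{ if }l>0&\text{always}\\
R'_{1^7}\cong E_6&S_6&\text{always}\\
R_{1^52}\cong E_5*R&S_5&\text{if }l>0
\end{array}
\]
The action on $E_j/\{\pm1\}$ is the natural one, and the action on the central factor $R$ is trivial. Each type which occurs is a single $\cD$-class, except possibly $R_{1^7}$ for $l>0$, where the number of classes will not matter.
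\end{enumerate}
\end{Prop}

\begin{Lem}\label{l:C}
The members of $\cC$ contained in $S$ are $\cD$-centric and contain their centralizers in $K$. Every $\cD$-isomorphism between two of them is induced by an element of $K$.
\end{Lem}

\begin{proof}
Let $P\in\cC$ with $P\le S$, and put $P_i=P\cap L_i$. Distinct $L_i$ intersect trivially, so an element $g\in K$ with $C_{P_i}(g)\ne1$ for all $i$ is the image of a triple $(g_1,g_2,g_3)$. If $g$ centralizes $P_i$, then $g_i=\pm1$ by Schur's lemma. Hence $C_K(P)\le U\le P$. So $P$ is centric in $N_\cD(U)$, and therefore in $\cD$ \cite[Lemma~6.2]{BLO}.

Suppose that $g$ lies in a normal four-subgroup of $P$. Then $|[g,P]|\le2$. So $g$ is the image of a triple, and $[g,P_i]\le L_i$ is non-trivial for at most one $i$. Two of the $g_i$ are therefore $\pm1$, and so is the third because $g^2=1$. Thus $U$ is the only normal four-subgroup of $P$. The isomorphisms in question preserve $U$, and Proposition~\ref{p:input}(1) applies.
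\end{proof}

\section{Little groups for weights}\label{s:little}

Let $G$ be any finite group, and let $f$ be a conjugation-invariant function from its subgroups to a rational vector space. For a finite $G$-poset $\Delta$, put
\[
f[\Delta]:=\sum_{\delta}(-1)^{|\delta|}f(G_\delta),
\]
summed over the orbits of non-empty chains. A $G$-set is regarded as a discrete poset. Define $c_J$ recursively by $\sum_{J\le I}c_J=f(I)/|G:I|$ for $I\le G$. Summing over chains instead of orbits gives
\begin{equation}\label{e:marks}
f[\Delta]=\sum_{J\le G}c_J\,\eu(\Delta^J),
\end{equation}
where $\eu$ is the Euler characteristic. So $f[\Delta]$ depends only on the $G$-homotopy type of $\Delta$, and equals $f(G)$ if $\Delta$ is $G$-contractible. Our homotopies all come from the fact that comparable order-preserving $G$-maps are $G$-homotopic.

For a normal $2$-subgroup $P$ of a group $I$, put
\[
z_P(I):=\sum_{\mu\in\Irr(P)/I}z(I_\mu/P)\,t^{d(\mu)}.
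\]
Call $\chi\in\Irr(I)$ \emph{$P$-projective} if it has the same defect as the irreducible constituents of $\chi|_P$. K\"ulshammer and Robinson \cite{KuR} showed that exactly $z(I_\mu/P)$ such characters lie over $\mu$. So $z_P(I)$ is the sum of $t^{d(\chi)}$ over the $P$-projective $\chi$.

Let $\cS(G)$ be the poset of all $2$-subgroups of $G$, including $1$. Define
\[
\bfm(G):=\sum_{\sigma}(-1)^{|\sigma|}z_{P_0}(G_\sigma),
\]
summed over the orbits of chains $\sigma=(P_0<\dots<P_r)$ in $\cS(G)$. The chains with $P_0$ conjugate to $P$ contribute
\[
\bfw_P(G):=z_P(N_G(P))-z_P[\cS(G)_{>P}],
\]
where the acting group is $N_G(P)/P$. The retraction $Q\mapsto N_Q(P)$ shows that $\bfw_P(G)=\bfw_P(N_G(P))$. If $Q_0=O_2(N_G(P))>P$, the contraction $Q\le QQ_0\ge Q_0$ shows that this is zero. So only radical subgroups contribute, and these contain $O_2(G)$. Alternating sums over all chains and over normal chains agree \cite[Proposition~3.3]{KnR}. Hence $\bfw_P(G)$ is the quantity of Section~\ref{s:main} for the fusion system of $G$ whenever $C_G(P)\le P$.

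Let $V\trianglelefteq G$, and suppose that each $\theta\in\Irr(V)$ has an extension $\hat\theta$ to $G_\theta$. By the theorems of Clifford and Gallagher, the irreducible characters over $\theta$ are the $(\hat\theta\beta)^G$ with $\beta\in\Irr(G_\theta/V)$. They are distinct, and have defect $d(\theta)+d(\beta)$. Thus
\begin{equation}\label{e:little}
\bfk(G)=\sum_{\theta\in\Irr(V)/G}t^{d(\theta)}\,\bfk(G_\theta/V).
\end{equation}
The extensions exist if $G/V$ has cyclic Sylow subgroups for all primes dividing $|V|$ \cite[8.16, 11.22, 11.31]{Is}.

\begin{Lem}\label{l:little}
Let $V\trianglelefteq G$ be a $2$-group or an abelian group of odd order. If each $\theta\in\Irr(V)$ extends to $G_\theta$, then
\[
\bfm(G)=\sum_{\theta\in\Irr(V)/G}t^{d(\theta)}\,\bfm(G_\theta/V).
\]
\end{Lem}

\begin{proof}
The left side is a signed count of the orbits of pairs $(\sigma,\chi)$, where $\chi\in\Irr(G_\sigma)$ is $P_0$-projective. Write $I=G_\theta/V$.

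Suppose that $V$ is a $2$-group. We may restrict to chains with $P_0\ge V$, and view them as chains in $\cS(G/V)$. A character $\chi$ of $G_\sigma$ over $\theta$ is induced from $\hat\theta\beta$ for a unique $\beta\in\Irr(I_\sigma)$. If $\beta$ lies over $\gamma\in\Irr(Q)$, where $Q=(P_0/V)\cap I$, then $\chi$ lies over the irreducible character $(\hat\theta\gamma)^{P_0}$, of defect $d(\theta)+d(\gamma)$. So $\chi$ is $P_0$-projective exactly when $\beta$ is $Q$-projective. The chains which give a fixed $Q$ are the chains of the first of the $N_I(Q)/Q$-posets
\[
\mathcal X=\cS(G/V)_{\ge Q},\qquad \mathcal X'=\{P\in\cS(G/V):P\cap I>Q\}
\]
that are not chains of the second. Now $\mathcal X$ has a least element, and $P\mapsto P\cap I$ retracts $\mathcal X'$ onto $\cS(I)_{>Q}$. So these chains contribute
\[
t^{d(\theta)}\bigl(z_Q[\mathcal X]-z_Q[\mathcal X']\bigr)=t^{d(\theta)}\bfw_Q(I).
\]
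Summing over the $I$-classes of $Q$ and the $G$-orbits of $\theta$ gives the formula.

Suppose that $V$ is abelian of odd order. By Sylow's theorem, the chains $\sigma$ lying over a chain $\bar\sigma$ in $\cS(G/V)$ form one $V$-orbit. Hence $G_\sigma/C_V(P_r)\cong(G/V)_{\bar\sigma}$. Since $V=C_V(P_r)\times[V,P_r]$, restriction identifies $\Irr(C_V(P_r))$ with the set of $\theta\in\Irr(V)$ fixed by $P_r$. These are the $\theta$ for which $\bar\sigma$ is a chain in $I$. So the orbits of pairs $(\sigma,\chi)$ with $\chi\in\Irr(G_\sigma)$ correspond to the orbits of triples $(\theta,\bar\sigma,\beta)$ with $\bar\sigma$ a chain in $\cS(I)$ and $\beta\in\Irr(I_{\bar\sigma})$, where $\chi$ is induced from $\hat\theta\beta$. We have $d(\chi)=d(\beta)$. As $\hat\theta$ is linear, the constituents of $\chi$ and of $\beta$ on $P_0$ have equal degrees. So the correspondence preserves $P_0$-projectivity.
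\end{proof}

\begin{Cor}\label{c:mk}
We have $\bfm(G)=\bfk(G)$ if $G\le S_3\wr S_3$ or $G=C_2\times\GL_3(2)$.
\end{Cor}

\begin{proof}
Let $1\ne G\le S_3\wr S_3$. Let $V$ be the first non-trivial intersection of $G$ with a term of the series $C_3^3<S_3^3<S_3\wr C_3<S_3\wr S_3$. Then $V$ is an abelian $p$-group for some prime $p$, and $G/V$ has cyclic Sylow $p$-subgroups. The quotients of $S_3\wr S_3$ by these terms embed in $S_3\wr S_3$, so $G/V$ does too. Now use \eqref{e:little}, Lemma~\ref{l:little} and induction.

The radical subgroups of $\GL_3(2)$ are $1$, two classes of four-groups with normalizer $S_4$, and the self-normalizing $D_8$. The trivial group contributes $z(\GL_3(2))=1$, and $D_8$ contributes $\bfk(D_8)=4t^3+t^2$. Each four-group contributes $\bfm(S_4)-\bfm(D_8)=\bfk(S_4)-\bfk(D_8)=0$. The total agrees with the character degrees $1,3,3,7,6,8$. Lemma~\ref{l:little} accounts for the factor $C_2$.
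\end{proof}

\section{Counting the weights}\label{s:count}

Let $N$ be a model for the constrained system $N_\cD(T)$ \cite[III.5.10]{AKO}. Thus $S$ is a Sylow $2$-subgroup of $N$, $\cF_S(N)=N_\cD(T)$ and $N/T=W$. We take the model for $\cH$ to be the centralizer of $Z$ in the model for $\cF$.

Since $T$ is weakly closed, the subgroups containing $T$ contribute $\bfm(N)$ to $\bfm(\cD)$. By Lemma~\ref{l:C}, the classes which meet $\cC$ contribute
\[
\bfm_\cC:=\sum_{P\in\cC/K}\bfw_P(K).
\]
The subgroups of $S$ in both families are $S$ and $C_S(U)$, the image of $R^3\langle(c,c,c)\rangle$. As $\tR$ is self-normalizing, $N_K(C_S(U))=M$, so these two contribute $\bfm(M)$. No exceptional subgroup is conjugate to a member of either family, because $5$ divides neither $|N|$ nor $|N_K(P)|$ for $P\in\cC$. Therefore
\begin{equation}\label{e:split}
\bfm(\cD)=\bfm(N)+\bigl(\bfm_\cC-\bfm(M)\bigr)+\sum_{P\text{ exceptional}}\bfw_P(\cD),
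\end{equation}
with the last sum taken over $\cD$-classes. We evaluate the three terms in turn.

\subsection{The torus}

\begin{Prop}\label{p:torus}
We have $\bfm(N)=t^{3l+6}\sum_{\theta\in\Irr(T)/W}\bfk(W_\theta)$, and the orbits are as in Table~\ref{tab:orbits}.
\end{Prop}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\centering
\caption{Numbers of $W$-orbits on $\Irr(T)$ with given stabilizer}\label{tab:orbits}
$\begin{array}{|c|c|c|c|}\hline
W_\theta&\bfk(W_\theta)&\cD=\cH&\cD=\cF\\ \hline
C_2\times\GL_3(2)&8t^4+2t^3+2t&0&1\\
C_2\times S_4&8t^4+2t^3&1&1\\
C_2\times D_8&8t^4+2t^3&1&0\\
S_4&4t^3+t^2&0&1\\
D_8&4t^3+t^2&2x&2x-1\\
C_2\times S_3&4t^2+2t&1&0\\
C_2^2&4t^2&3x-2&x-1\\
S_3&2t+1&2x-1&2x-2\\
C_2&2t&6x^2-6x+1&2x^2-5x+3\\
1&1&\frac43x^3-3x^2+\frac53x&\frac4{21}x^3-x^2+\frac53x-\frac67\\ \hline
\end{array}$
\end{table}

\begin{proof}
Let $D\subset\ZZ^3$ be the lattice of vectors with even coordinate sum, and let $D^*=\ZZ^3+\ZZ(\frac12,\frac12,\frac12)$ be its dual. Let $W_0=C_2\wr S_3$ be the group of signed permutations. Recall that a closed alcove is a strict fundamental domain for an affine Weyl group, and that the stabilizer of a point is generated by the reflections in the walls containing it. In both cases we count the non-regular orbits; the last row of the table then follows from $|T|=64x^3$.

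\emph{The formula for $\bfm(N)$.} Let $\cD=\cF$. Sending $(c^i,c^j,c^k)$ to $\frac12(i,j,k)$ identifies $T$ with $D^*/nD^*$, and so $\Irr(T)$ with $\frac1nD/D$. Here $\Aut_M(T)=W_0$. The group $W$ is transitive on the seven characters of order $2$, so its subgroup $W_0$ of index $7$ is the stabilizer of $\theta_0=(1,0,0)+D$. Hence the $W$-orbits of non-trivial characters correspond to the $W_0$-orbits of those $\theta$ with $\theta_0\in\langle\theta\rangle$, and the stabilizers are the same. For $m$ a power of $2$, say that $v\in\mathbb{Q}^3$ has \emph{level} $m$ if $mv\in\ZZ^3\setminus D$. Our characters are the $v+D$ with $v$ of level $m\le n/2$.

Such a $\theta$ is trivial on $U=\frac n2\ZZ^3/nD^*$, and $N_\theta\le N_N(U)$. The three copies of $b$ and the permutation $(1\,2)$ generate a complement to $T/U$ in $S/U$. By Gasch\"utz's theorem $N_N(U)/U$ splits over $T/U$, so $\theta$ extends to $N_\theta$. Thus every character of $T$ extends to its inertia group. By restriction this also holds for $\cD=\cH$. Each $W_\theta$ is $C_2\times\GL_3(2)$ or embeds in $W_0\le S_3\wr S_3$. The formula follows from Lemma~\ref{l:little} and Corollary~\ref{c:mk}.

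\emph{The orbits for $\cF$.} An alcove for $D\rtimes W_0$ is
\begin{equation}\label{e:alcove}
v_1\ge v_2\ge v_3\ge0,\qquad v_1+v_2\le1.
\end{equation}
Put $(s_0,s_1,s_2,s_3)=m(1-v_1-v_2,\,v_1-v_2,\,v_2-v_3,\,v_3)$. The points of level $m$ correspond to the non-negative integer solutions of
\[
s_0+s_1+2s_2+2s_3=m,\qquad s_1+s_3\text{ odd}.
\]
For $m\le2$ these are $(0,1,0,0)$, $(0,0,0,1)$ and $(1,1,0,0)$, with stabilizers $C_2\times S_4$, $S_4$ and $D_8$. For $m=4h$ they have one of the forms
\[
(2a_0+1,2a_1+1,a_2,2a_3),\quad(2a_0,2a_1,a_2,2a_3+1),\qquad a_0+a_1+a_2+2a_3=2h-1.
\]
In the first form, $a_2=a_3=0$ gives $2h$ points with stabilizer $D_8$. The cases $a_3=0<a_2$ and $a_2=0<a_3$ give $h(2h-1)$ and $h(h-1)$ points with stabilizer $C_2$. In the second form, $a_0,a_1,a_2$ do not all vanish. Any two of them vanish at $h$ points, giving stabilizer $S_3$ for two of the pairs and $C_2^2$ for the third. Each vanishes alone at $h(h-1)$ points, giving $C_2$. Now sum over the powers of two $h<x$, using $\sum h=x-1$ and $\sum h^2=(x^2-1)/3$.

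\emph{The orbits for $\cH$.} Here we use the usual coordinates for $H$, whose weight lattice is $D^*$. So $W=W_0$ acts on $\Irr(T)\cong\frac1nD^*/D^*$. An alcove for $\ZZ^3\rtimes W_0$ is $\frac12\ge v_1\ge v_2\ge v_3\ge0$. Put $(s_0,s_1,s_2,s_3)=n(1-2v_1,\,v_1-v_2,\,v_2-v_3,\,2v_3)$. The points of $\frac1nD^*$ correspond to the non-negative integer solutions of $s_0+2s_1+2s_2+s_3=4x$, and $D^*/\ZZ^3$ acts by reversing the tuple. Up to reversal, the non-palindromic tuples with a zero entry are as follows.
\[
\begin{array}{c|cccccccc}
\{i:s_i\ne0\}&0&1&01&02&12&03&012&013\\ \hline
\text{number}&1&1&2x-1&2x-1&x-1&2x-1&\binom{2x-1}2&(2x-1)^2\\
W_\theta&C_2\times S_4&C_2\times D_8&D_8&C_2^2&C_2^2&S_3&C_2&C_2
\end{array}
\]
For a palindrome the reversal doubles the stabilizer. This gives $D_8$ for $(0,x,x,0)$, $C_2\times S_3$ for $(2x,0,0,2x)$, and $C_2$ for each of the other $x-1$ palindromes.
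\end{proof}

\subsection{Three copies of $\SL_2(q)$}

Let $\Pi=\tL/L=\langle\pi\rangle$. A \emph{labelled set} is a finite $\Pi$-set in which each element $y$ has a defect $d(y)$ and a parity, both preserved by $\Pi$. For such a set $Y$, put
\[
F(Y):=\sum_{y}t^{d(y_1)+d(y_2)+d(y_3)-1}\,\bfk\bigl((\Pi\times\Gamma)_y\bigr).
\]
The sum is over the $(\Pi\times\Gamma)$-orbits of triples $y\in Y^3$ with an even number of odd entries, where $\Pi$ acts diagonally.

Let $\Omega$ be a finite $\tL/\{\pm1\}$-set, so that $K$ acts on $\Omega^3$. Let $Y(\Omega)$ be the set of $L$-orbits of pairs $(\omega,\theta)$ with $\omega\in\Omega$ and $\theta\in\Irr(L_\omega)$. It is a labelled set: a pair has defect $d(\theta)$, and is even if $-1\in\ker\theta$ and odd otherwise.

\begin{Lem}\label{l:F}
If $\tL_\omega/O_2(L_\omega)$ embeds in $S_3$ for all $\omega\in\Omega$, then $\bfm[\Omega^3]=F(Y(\Omega))$.
\end{Lem}

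\begin{proof}
Let $\omega=(\omega_1,\omega_2,\omega_3)$. Take either $V_i=O_2(L_{\omega_i})$ for all $i$, or $V_i=L_{\omega_i}$ for all $i$. Let $V\trianglelefteq K_\omega$ be the image of $V_1\times V_2\times V_3$. An irreducible character $\theta$ of $V$ is a product $\theta_1\otimes\theta_2\otimes\theta_3$ with an even number of odd factors, and has defect $\sum d(\theta_i)-1$. Each $\theta_i$ extends to $\tL_{\omega_i,\theta_i}$, since $\tL_{\omega_i}/V_i$ has cyclic Sylow subgroups. After conjugation by $\tL^3$, the stabilizer of $(\omega,\theta)$ in $\tL\wr S_3$ is a direct product of groups $\tL_{\omega_i,\theta_i}\wr S_j$. So $\theta$ extends to this stabilizer, by permuting tensor factors, and hence to $K_{\omega,\theta}$.

With the first choice of $V$, the group $K_\omega/V$ embeds in $S_3\wr S_3$. So $\bfm(K_\omega)=\bfk(K_\omega)$ by Lemma~\ref{l:little}, Corollary~\ref{c:mk} and \eqref{e:little}. With the second choice, the $L_1L_2L_3$-orbits of pairs $(\omega,\theta)$ are the triples $y$ in the definition of $F$, and $K_{\omega,\theta}/V\cong(\Pi\times\Gamma)_y$. So \eqref{e:little} gives $\bfk[\Omega^3]=F(Y(\Omega))$.
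\end{proof}

Taking $\Omega=\tL/\tR$ gives $\bfm(M)=F(\Irr(R))$. The group $R$ has four linear characters. They are even of defect $l+3$, and $\pi$ fixes exactly two of them. Its other irreducible characters have defect $l+2$ and are fixed by $\pi$; of these, $x-1$ are even and $x$ are odd. So the even characters are counted by
\[
e:=(x-1)t^{l+2}+4t^{l+3}.
\]

\begin{Prop}\label{p:cube}
We have $\bfm_\cC=F(\Irr(R)\sqcup\{\xi,\xi'\})$, where $\xi$ and $\xi'$ are odd, have defect $2$ and are interchanged by $\pi$. Consequently
\[
\bfm_\cC-\bfm(M)=xt^{l+3}e+2t^4e+(2x-1)t^{l+6}+4t^{l+7}+
\begin{cases}0&\text{if }\cD=\cF,\\ 2xt^{l+3}e+2t^3e&\text{if }\cD=\cH.\end{cases}
\]
\end{Prop}

\begin{proof}
Let $\Delta$ be the poset of non-abelian $2$-subgroups of $L$. Identify $\Delta^3$ with the poset of the corresponding products $X=X_1X_2X_3\in\cC$. Consider
\[
\sum_{(\sigma,\delta)}(-1)^{|\sigma|+|\delta|}z_{P_0}(K_{\sigma,\delta}),
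\]
summed over the $K$-orbits of pairs in which $\sigma=(P_0<\dots<P_r)$ is a chain in $\cC$ and $\delta$ is a chain in $(\Delta^3)^{P_r}$. For fixed $\sigma$, the poset $(\Delta^3)^{P_r}$ is $K_\sigma$-contractible by $X\le XX_0\ge X_0$, where $X_0=\prod_i(P_r\cap L_i)$. So the sum is $\bfm_\cC$. For fixed $\delta$, every radical subgroup of $K_\delta$ contains the first term of $\delta$ and hence lies in $\cC$. So the sum is also $\bfm[\Delta^3]$.

A member $X$ of $\Delta$ of order at least $16$ lies in a unique Sylow $2$-subgroup of $L$, namely $XO_2(C_L([X,X]))$. Hence $\Delta$ retracts onto the subposet of Sylow subgroups and subgroups $Q_8$. This is a graph, with vertex set $\Omega_0$ and edge set $\Omega_1$, say. We claim that
\begin{equation}\label{e:Y}
Y(\Omega_0)\cong Y\sqcup Y(\Omega_1),\qquad\text{where }Y:=\Irr(R)\sqcup\{\xi,\xi'\}.
\end{equation}
If $l>0$, then $\tL$ has two orbits of vertices, with stabilizers $\tR$ and $2.S_4\le L$, and one orbit of edges, with stabilizer $Q_{16}\le L$. The even and odd character degrees are $(1,1,3,3,2;\,2,2,4)$ for $2.S_4$ and $(1,1,1,1,2;\,2,2)$ for $Q_{16}$. The labels match apart from one odd character of defect $2$, which proves \eqref{e:Y}. If $l=0$, there are no edges and $Y(\Omega_0)=\Irr(\SL_2(3))$. The degrees are $(1,1,1,3;\,2,2,2)$, and $\pi$ interchanges one pair of each parity. This gives \eqref{e:Y} again.

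In both cases Lemma~\ref{l:F} applies to the union of $\Omega_0$ with $j\ge0$ copies of $\Omega_1$, and yields
\begin{equation}\label{e:j}
\bfm\bigl[(\Omega_0\sqcup j\Omega_1)^3\bigr]=F\bigl(Y\sqcup(j+1)Y(\Omega_1)\bigr).
\end{equation}
A triple fixed by $J\le K$ is determined by one coordinate from each $J$-orbit on $\{1,2,3\}$. So there are subgroups $J_i\le\tL$, one for each orbit, with $(\Theta^3)^J\cong\prod_i\Theta^{J_i}$ for every $\tL/\{\pm1\}$-poset $\Theta$. By \eqref{e:marks}, the left side of \eqref{e:j} is the polynomial
\[
\sum_{J\le K}c_J\prod_i\bigl(|\Omega_0^{J_i}|+j|\Omega_1^{J_i}|\bigr),
\]
whose value at $j=-1$ is $\bfm[\Delta^3]$. On the right side, sort the triples according to the copies of $Y(\Omega_1)$ which they meet. This gives $F(Y)+\sum_{r=1}^3\binom{j+1}rF_r$, with $F_r$ independent of $j$. Putting $j=-1$, we obtain $\bfm_\cC=F(Y)$.

So $\bfm_\cC-\bfm(M)$ is the contribution to $F(Y)$ of the triples which involve $\xi$ or $\xi'$. Each has exactly one even entry $\mu$. Let $\nu$ denote an odd character of $R$, and recall that $\bfk(C_2)=2t$. The orbits of $\Pi\times S_2$ on the triples with $\mu$ in the last place are of three kinds.
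\begin{itemize}
\item The triples $(\xi,\nu,\mu)$ have trivial stabilizer and contribute $xt^{l+3}e$.
\item The triples $(\xi,\xi,\mu)$ have stabilizer $S_2$ and contribute $2t^4e$.
\item The triples $(\xi,\xi',\mu)$ have stabilizer $\langle\pi(1\,2)\rangle$ if $\pi$ fixes $\mu$. The other two lie in one regular orbit. The contribution is $2t^4(e-2t^{l+3})+t^{l+6}=(2x-1)t^{l+6}+4t^{l+7}$.
\end{itemize}
If $\Gamma=S_3$, these represent all the orbits. If $\Gamma=S_2$, there are also the regular orbits of $(\mu,\xi,\nu)$, $(\mu,\nu,\xi)$, $(\mu,\xi,\xi)$ and $(\mu,\xi,\xi')$, which contribute $2xt^{l+3}e+2t^3e$.
\end{proof}

\subsection{The exceptional subgroups}

\begin{Prop}\label{p:exc}
The exceptional subgroups contribute $2t^4-2t^4e$ to $\bfm(\cD)$.
\end{Prop}

\begin{proof}
For a group $O$, let $\Lambda(O)=\sum_\sigma(-1)^{|\sigma|}[O_\sigma]$, a formal sum of classes of subgroups taken over the orbits of chains in $\cS(O)$ starting at $1$. For an $O$-set $Y$, let $\Lambda(O;Y)$ be the result of replacing each $[J]$ by
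\[
z(J,Y):=\sum_{y\in Y/J}z(J_y).
\]
Only orbits on which $O_2(J)$ acts freely contribute to $z(J,Y)$. If $O=\Out_\cD(P)$, an $O$-stable set $Y\subseteq\Irr(P)$ of characters of defect $d$ contributes $\Lambda(O;Y)t^d$ to $\bfw_P(\cD)$. In particular, a fixed character contributes $z(O)t^d$.

For $P=A$, the sum $\Lambda(\GL_4(2))$ is the alternating sum of the parabolic subgroups. The trivial character gives $z(\GL_4(2))=1$. Let $Y$ be the set of the other fifteen characters. Their stabilizers have non-trivial $O_2$, so the whole group contributes $0$. Among proper parabolic subgroups, only the stabilizers of a point and of a hyperplane have $|O_2(J)|<16$. In the first case the orbits of $O_2(J)$ have length at most $2$. In the second there is one free orbit, with stabilizer $\GL_3(2)$. Hence $\bfw_A(\cF)=(1-1)t^4=0$.

The linear characters of $E_j$ have defect $j$. They form the set $Y_j$ of subsets of $\{1,\dots,j\}$ modulo complementation. Sorting chains by their second term gives
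\[
\Lambda(O)=[O]-\sum_Q\Lambda(N_O(Q)/Q),
\]
where $Q$ runs over the classes of non-trivial radical subgroups and subgroups of $N_O(Q)/Q$ are replaced by their preimages. Write $V_4=O_2(S_4)$ and $J^+=J\cap A_7$. The groups $Q$ are $S_2,V_4,D_8$ for $S_5$; they are $S_2^3$, $V_4\times S_2$, $D_8\times S_2$ for $S_6$; all six occur for $S_7$; and they are $V_4$, $(S_2^3)^+$, $(D_8\times S_2)^+$ for $A_7$. This gives the sums on the left below. On the right are their values on $Y_j$, term by term, which we verify next.
\[
\begin{array}{l|l}
\Lambda(S_5)=[S_5]-[S_4]-[S_2\times S_3]+[S_2\times S_2]&0-2-1+1=-2\\[2pt]
\Lambda(S_7)=[S_7]-[S_4\times S_3]-[S_2\wr S_3]+[D_8\times S_2]-S_2\times\Lambda(S_5)&1-2-1+0+2=0\\[2pt]
\Lambda(S_6)=[S_6]-[S_4\times S_2]-[S_2\wr S_3]+[D_8\times S_2]&1-1-0+0=0\\[2pt]
\Lambda(A_7)=[A_7]-[(S_4\times S_3)^+]-[(S_2\wr S_3)^+]+[(D_8\times S_2)^+]&2-10-2+2=-8
\end{array}
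\]
Here $S_4$ acts on $\{1,2,3,4\}$, and $S_2^3$ acts on the pairs $\{1,2\},\{3,4\},\{5,6\}$. Recall that $z(S_i)$ is $1$ for $i=0,1,3,6$ and is $0$ for $i=2,4,5,7$. Also $z(A_6)=2$ and $z(A_7)=z(S_3\wr S_2)=0$.

\emph{$S_5$ and $S_7$.} For odd $j$, the set of all subsets is two copies of $Y_j$. On the set of all subsets, $z(J,\cdot)$ is multiplicative over direct factors with disjoint supports, where a fixed point counts as a factor $S_1$. Its values for $S_1$, $S_2$, $S_3$, $S_4$, $S_5$, $S_7$, $D_8$, $S_2\wr S_3$ are $2,1,2,2,0,2,0,1$. This gives the first two rows.

\emph{$S_6$.} Only the empty set contributes to the first term. In the second, $V_4\times S_2$ acts freely only on the orbit of $\{1,5\}$, whose stabilizer is $S_3$. The last two terms vanish, since each element of $Y_6$ is fixed by a transposition in $S_2^3$ or by $(1\,2)(3\,4)(5\,6)$.

\emph{$A_7$.} The first term is $z(A_6)=2$. The group $V_4$ acts freely exactly on the classes of subsets with one point in $\{1,2,3,4\}$. These form four orbits under $(S_4\times S_3)^+$, two with stabilizer $(S_3\times S_3)^+$ and two with stabilizer $S_3$. They give $4+4+1+1=10$. Next represent the elements of $Y_7$ by subsets of $\{1,\dots,6\}$. The group $(S_2^3)^+$ acts freely exactly on those which split at least two of the three pairs. Those splitting exactly two have stabilizer $C_2$ in $(S_2\wr S_3)^+$, and give $0$. Those splitting all three form two orbits with stabilizer $S_3$, and give $2$. Finally, every involution of $(D_8\times S_2)^+$ lies in $V_4$ or $(S_2^3)^+$. Sixteen subsets satisfy both conditions for freeness, so there are two regular orbits.

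It remains to add up. The group $E_6$ has two non-linear characters, of defect $4$. Only the term $[S_6]$ contributes on them, and it gives $2z(S_6)=2$ if they are fixed and $z(A_6)=2$ if not. So $R'_{1^7}$ contributes $2t^4$. For $j=5,7$, the unique non-linear character of $E_j$ is fixed and gives $z(O)=0$. If $l>0$, then $R_{1^7}$ contributes $0$. The characters of $E_5*R$ which are trivial on $-1$ form one copy of $Y_5$, of defect $d(\mu)+4$, for each even $\mu\in\Irr(R)$. So $R_{1^52}$ contributes $-2t^4e$. If $l=0$, then $R_{1^52}$ does not occur, and $R_{1^7}$ contributes $-8t^7$, which is again $-2t^4e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By \eqref{e:split} and Propositions~\ref{p:cube} and~\ref{p:exc},
\begin{align}
\bfm(\cF)&=\bfm(N)+x(x-1)t^{2l+5}+4xt^{2l+6}+(2x-1)t^{l+6}+4t^{l+7}+2t^4,\label{e:final}\\
\bfm(\cH)&=\bfm(N)+3x(x-1)t^{2l+5}+12xt^{2l+6}\notag\\
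&\qquad\qquad+2(x-1)t^{l+5}+(2x+7)t^{l+6}+4t^{l+7}+2t^4,\notag
\end{align}
each with its own model $N$. The explicit terms are the first six rows of Table~\ref{tab:main}. By Proposition~\ref{p:torus}, the next five rows are obtained by collecting powers of $t$ in Table~\ref{tab:orbits}.
\end{proof}

\section{The local-global correspondence for $\DI(4)$}\label{s:spets}

Now let $q$ be any odd prime power. Choose $q'=\pm q$ with $q'\equiv1\pmod4$, so that $(q'-1)/n$ is odd. We read two facts from the tables of unipotent degrees.
\begin{enumerate}
\item[(a)] Evaluate at $q'$ the unipotent degrees of a split group whose Weyl group $W'$ is trivial or of type $A_1$, $A_1^2$, $A_2$, $A_3$, $B_2$ or $B_3$. Their $2$-adic valuations are those of the character degrees of $W'$, together with $2l+3$, once for $B_2$ and twice for $B_3$ \cite[Section~13.8]{Ca}. The extra degrees are $\frac12q'(q'-1)^2$ for $B_2$, and $\frac12(q')^i(q'-1)^2(q^2+q'+1)$ with $i=1,4$ for $B_3$.
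\item[(b)] For $G_{24}$, the valuations are $0$ eight times, each of $1$, $3$, $2l+3$, $3l+6$ twice, and $3l+10$ six times \cite[A.9]{BMM}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{t:spets}]
We compute $\sum_d\bfk_d(\bX(q))t^d$. Since $|S|=2^{3l+10}$, fact (b) shows that the unipotent characters contribute
\[
t^{3l+6}\,\bfk(C_2\times\GL_3(2))+2t^{l+7}+2t^4+6.
\]
The character attached to a pair $(s,\lambda)$ has the defect of $\lambda$ in $C_H(s)$.

Recall that $\cF$ has one class of involutions and that $C_\cF(Z)=\cH$. By the extension axiom, the non-trivial $\cF$-classes therefore correspond to the $H$-classes of $2$-elements $s$ with $Z\le\langle s\rangle$. The algebraic group $\Spin_7$ is simply connected, so the semisimple classes of $H$ correspond to the Frobenius-stable $W_0$-orbits on a maximal torus \cite[Section~3.7]{Ca}. The cocharacter lattice is $D$, and $Z$ is generated by $(1,0,0)+D$. As $-1\in W_0$, our classes correspond to the points $v$ of the alcove \eqref{e:alcove}, of any level $m$, for which $q'v$ is equivalent to $v$ under $D\rtimes W_0$. Write $mv=(u_1,u_2,u_3)$.

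\emph{Level $m\le n/2$.} Here $q'v\equiv v\pmod D$, so we get exactly the points which represent the non-trivial characters $\theta$ of $T$ in Proposition~\ref{p:torus}. The group $C_H(s)$ has Weyl group $W_\theta$, and is split or is the twist of a split group by $-1$. Up to sign, its order and unipotent degrees are those of the split group evaluated at $q'$. In particular $|C_H(s)|_2=n^3|W_\theta|_2$. Type $B_2$ occurs $2x-1$ times and type $B_3$ once. By (a), these classes and the unipotent characters together contribute
\[
\bfm(N)+(2x-1)t^{l+6}+4t^{l+7}+2t^4+6.
\]

\emph{Level $m=n$.} Here $q'v\equiv v+(1,0,0)$, which is equivalent to the point $(1-v_1,v_2,v_3)$ of the alcove. So the condition is $u_1=2x$. Then $2x\ge u_2>u_3\ge0$ with $u_2+u_3$ odd, which gives $x(x+1)$ points. Frobenius acts on a maximal torus of the centralizer as $q'\operatorname{diag}(-1,1,1)$. The possibilities are as follows, with orders given up to a power of $q$.
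\[
\begin{array}{c|c|c|c|c}
&\text{points}&\text{type of }C_H(s)&|C_H(s)|&v_2(|C_H(s)|)\\ \hline
u_3=0&x&A_1(q)&(q^2-1)^2&2l+6\\
u_2=2x&x&A_1(q^2)&(q^4-1)|q'-1|&2l+6\\
\text{otherwise}&x(x-1)&\text{torus}&(q^2-1)|q'-1|&2l+5
\end{array}
\]
A group of type $A_1$ has two unipotent characters, both of odd degree, and a torus has only the trivial one. The contribution is $x(x-1)t^{2l+5}+4xt^{2l+6}$.

\emph{Level $m>n$.} Multiplication by $q'$ would have to preserve the multiset of odd $u_i$, viewed in $(\ZZ/m)^\times/\{\pm1\}$. All its orbits on this group have the even length $m/n$, whereas the number of odd $u_i$ is odd. So there are no such points.

Comparing with \eqref{e:final}, we find $\sum_d\bfk_d(\bX(q))t^d=\bfm(\cF)+6$. This proves the theorem.
\end{proof}

\end{document}
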